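\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clm}{\mathcal{M}_F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\ucp}{\xrightarrow{\mathrm{ucp}}}
\newcommand{\Var}{\operatorname{Var}}

\title[A short proof of the SRPT scaling limit]{A short proof of the heavy traffic
scaling limit for shortest remaining processing time queues with heavy tails}
\author{Claude}
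\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K25, 60F17; secondary 60G57, 60G60}
\keywords{Heavy traffic, shortest remaining processing time, regular variation,
measure valued processes, Lindley recursion}

\begin{document}

\begin{abstract}
We consider a single server queue under the shortest remaining processing time (SRPT)
policy, with processing times that have a regularly varying tail of index less than $-2$.
Banerjee, Budhiraja and Puha (2022) showed that in heavy traffic the rescaled measure
valued state of this queue converges to a process built from a family of reflected
Brownian motions with a common driving noise. The hard part of their proof shows that jobs
with small remaining processing times are negligible, uniformly in time. We give a short,
self-contained proof of their theorem, together with the limits for the truncated
workloads and the queue length. The small jobs are controlled by one busy period bound and
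one supermartingale for the Lindley recursion. No comparison between SRPT systems,
excursion analysis or tightness criterion is needed. The proof also weakens the hypotheses
on the initial state: given convergence of the initial truncated workloads, the one
remaining condition is necessary as well as sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Under the shortest remaining processing time (SRPT) policy, a server always works on the
job that is closest to completion, interrupting another job if necessary. The policy
minimizes the number of jobs in the system at every time \cite{S68}. Its state is
naturally recorded as a point measure with one atom at each remaining processing time, and
fluid limits for this measure were obtained by Down, Gromoll and Puha \cite{DGP}.

In heavy traffic the diffusion scaled workload converges to a reflected Brownian motion,
as it does for any nonidling policy \cite{IW}. The queue length is of smaller order.
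Gromoll, Kruk and Puha \cite{GKP} showed that it vanishes under diffusion scaling when the
processing times are unbounded. Puha \cite{P15}, working with light tails, introduced a
distribution dependent factor $c^r$ that restores a nontrivial limit. For regularly
varying tails, Banerjee, Budhiraja and Puha \cite{BBP} used the same factor to rescale
both the masses and the locations of the atoms. They proved that the resulting process
$\tZ^r$ converges to a process $\tZ$ of the form
\[
\tZ(t)(dx)=x^{-1}\,d_xW_x(t),
\]
where the $W_x$, $x>0$, are reflected Brownian motions with a common noise and with drifts
$\kappa-\lambda x^{-p}$. Jin, Pena and Puha \cite{JPP} have since described the stationary
behavior of this limit.

To our knowledge the proof in \cite{BBP} is the only one available, and it is long. Its
main difficulty is that a bound on the work held in small jobs says little about how many
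such jobs there are. This is overcome in \cite{BBP} by an ordering of SRPT systems called
intertwining, followed by three excursion analyses: for jobs of bounded size, for jobs of
intermediate size, and for the Brownian limit. Ji and Puha \cite{JP} adapt these techniques
to light tails, and point out that the same step had been left incomplete in \cite{P15}.

In this work we give a short proof of the three limit theorems of \cite{BBP}, which are
Theorems \ref{thm:field}--\ref{thm:measure} below. No result of \cite{BBP} is used. Our
hypotheses are implied by theirs, and the class of test functions is larger; see Remark
\ref{rem:compare}. The other two main results of \cite{BBP} concern only the limit process
and are not revisited.

\subsection{Methodology}

Let $n_x(t)$ and $w_x(t)$ be the number and the total remaining work of the jobs whose
remaining processing time is at most $x$. Looking back to the last time when there were no
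such jobs shows that $w_x$ is within $x$ of the reflection of an explicit input process
(Lemma \ref{lem:busy}). This gives the convergence of the truncated workloads, and hence
of $\tZ^r$ away from the origin. Near the origin we use
\[
n_y(t)\le n_{x_0}(t)+\int_{x_0}^y\frac{w_x(t)}{x^2}\,dx+\frac{w_y(t)}{y},
\]
with $x_0$ a large constant and $y=\delta c^r$. Three observations complete the proof.

First, add to every arrival a fictitious amount of work, chosen so that the input at level
$x$ loses only about half of its negative drift. The resulting Lindley recursion dominates
both $w_x$ and a multiple of the number of arrivals in the current busy period. One
estimate therefore handles every term in the display above.

Second, that estimate comes from applying the function $e^{\theta y}-\theta y$ to the
recursion (Lemma \ref{lem:max}). This function is minimal at zero, so reflection can only
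decrease it. At level $ac^r$ the outcome is a bound of order $a^q$, with $q>1$, on the
expected supremum of the scaled recursion. This is integrable against $a^{-2}\,da$ at zero.
A union bound over the possible starting times of a busy period would lose a factor
$\log r$, which is too much.

Third, we place all the systems on one probability space and prove convergence in
probability, locally uniformly in time. Tightness is then never an issue, and the limit
inherits its bounds near the origin from the queues.

Several ingredients are not new. The strategy of passing through truncated workloads, the
bound \eqref{eq:sandwich} and the integration by parts \eqref{eq:parts} are from
\cite[Proposition 10 and Lemma 13]{BBP}. The formula for the queue length as an integral
of truncated workloads is also the SRPT case of an identity of Scully, Grosof and
Harchol-Balter \cite{SGH}, now known as WINE. The busy period argument goes back to Schrage
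and Miller \cite{SM}, and versions of it appear in \cite{GKP,P15} and \cite[Lemma 16]{BBP}.
Lemma \ref{lem:max} is a finite horizon variant of Kingman's martingale bound \cite{K64},
with a test function familiar from run length formulas for CUSUM procedures \cite{Sie}.
Our contribution is the way these are combined, above all in Proposition \ref{prop:small},
which replaces Section 5.1 and Lemmas 16--21 of \cite{BBP}.

\subsection{Organization}

Section \ref{sec:frame} describes the model and the assumptions, and Section
\ref{sec:main} states the results. Section \ref{sec:prelim} collects standard facts. The
proofs are in Section \ref{sec:proofs}. Appendix \ref{app} compares our initial conditions
with those of \cite{BBP}.

\subsection{Notation}

The space $\clm$ of finite Borel measures on $\RR_+=[0,\infty)$ carries the weak topology,
and $\langle f,\mu\rangle=\int f\,d\mu$. For a Polish space $S$, $\cld([0,\infty):S)$ is
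the space of right continuous paths with left limits, with the Skorohod topology.
Convergence in distribution is written $\dto$. For real processes on a common probability
space, $H^r\ucp H$ means that $\sup_{t\le T}|H^r(t)-H(t)|\to0$ in probability for every
$T>0$. This implies convergence in distribution in the Skorohod topology, jointly for any
finite family of such processes.

\section{Mathematical framework}\label{sec:frame}

\subsection{The queues and their state}

The systems are indexed by $r$, which tends to infinity along a sequence. The \emph{size}
of a job at a given time is its remaining processing time. The server works at unit rate
on one job of smallest size, and a job leaves when its size reaches zero.

The $r$-th system starts with a finite random collection of jobs of positive size. Further
jobs arrive at times $0<t_1^r<t_2^r<\cdots$ that form a delayed renewal process, with
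counting process $E^r$. The gaps $u_i^r=t_{i+1}^r-t_i^r$, $i\ge1$, are i.i.d.\ with mean
$1/\lambda^r$ and finite standard deviation $\sigma_A^r$. The job arriving at $t_i^r$ has
size $v_i$. The $v_i$ are i.i.d.\ copies of a positive random variable $v$, whose law is
continuous and does not depend on $r$. The initial jobs, the arrival process and the
sequence $(v_i)$ are independent. We assume that $\overline F(x)=\PP(v>x)$ is positive for
all $x$ and that, for some $p>1$,
\begin{equation}\label{eq:rv}
\lim_{x\to\infty}\overline F(ax)/\overline F(x)=a^{-(p+1)},\qquad a>0.
\end{equation}
In particular $\EE v^2<\infty$.

For $x\in(0,\infty]$, let $n_x^r(t)$ be the number of jobs present at time $t$ with size
at most $x$, and let $w_x^r(t)$ be the sum of their sizes.

\subsection{Heavy traffic conditions}

Put $\lambda=1/\EE v$ and $\rho^r=\lambda^r\EE v$. We assume that, for some $\kappa\in\RR$
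and $\sigma_A\in(0,\infty)$,
\begin{equation}\label{eq:ht}
r(\rho^r-1)\to\kappa,\qquad \sigma_A^r\to\sigma_A,\qquad \widehat E^r\dto E^*
\ \text{ in }\cld([0,\infty):\RR).
\end{equation}
Here $\widehat E^r(t)=(E^r(r^2t)-\lambda^rr^2t)/r$, and $E^*$ is a driftless Brownian
motion started at zero with variance parameter $\lambda^3\sigma_A^2$. It follows that
$\lambda^r\to\lambda$, and that $\overline E^r(t)=E^r(r^2t)/r^2$ converges to $\lambda t$
in probability, locally uniformly in $t$.

\subsection{Scaling}

Let
\[
m(x)=\EE\big[v\one_{[v>x]}\big],\qquad c^r=\inf\{x>0: m(x)<1/r\}.
\]
The function $m$ is positive, continuous and nonincreasing, and tends to zero. We consider
only $r>\lambda$, so that $m(c^r)=1/r$. As $r\to\infty$,
\begin{equation}\label{eq:cr}
c^r\to\infty,\qquad c^r/r=c^rm(c^r)\le\EE\big[v^2\one_{[v>c^r]}\big]\to0 .
\end{equation}
The scaled state $\tZ^r(t)\in\clm$ has an atom of mass $c^r/r$ at $x/c^r$ for each job of
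size $x>0$ present at time $r^2t$. For $a\in(0,\infty]$ set
\[
Z_a^r(t)=\int_{(0,a]}\tZ^r(t)(dx)=\frac{c^r}{r}\,n^r_{ac^r}(r^2t),\qquad
W_a^r(t)=\int_{(0,a]}x\,\tZ^r(t)(dx)=\frac1r\,w^r_{ac^r}(r^2t),
\]
and set $W_0^r\equiv0$. Thus $Q^r=Z^r_\infty$ is the scaled queue length and $W^r_\infty$
is the diffusion scaled workload.

\subsection{Initial conditions}

We make two assumptions. The first is that
\begin{equation}\label{eq:I1}
\big(W^r_\cdot(0),W^r_\infty(0)\big)\dto\big(\xi(\cdot),\xi(\infty)\big)
\quad\text{in }\cld([0,\infty):\RR_+)\times\RR_+,
\end{equation}
where $\xi$ is a continuous nondecreasing process and
$\xi(\infty)=\lim_{a\to\infty}\xi(a)<\infty$. The second is that
\begin{equation}\label{eq:I2}
\lim_{\delta\downarrow0}\limsup_{r\to\infty}\PP\big(Z^r_\delta(0)>\eps\big)=0
\qquad\text{for every }\eps>0 .
\end{equation}

\section{Main results}\label{sec:main}

The assumptions of Section \ref{sec:frame} are in force from now on.

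\subsection{The limiting random field}

For $f\in\cld([0,\infty):\RR)$ with $f(0)\ge0$, the Skorohod map is given by
\begin{equation}\label{eq:Gamma}
\Gamma[f](t)=f(t)-\inf_{s\le t}\big(f(s)\wedge0\big)
=f(t)\vee\sup_{s\le t}\big(f(t)-f(s)\big).
\end{equation}
Let $B$ be a standard Brownian motion independent of $\xi$, and let
$\sigma^2=\lambda\Var(v)+\lambda\sigma_A^2$. With the convention $\infty^{-p}=0$, define
\[
X_a(t)=\xi(a)+\sigma B(t)+(\kappa-\lambda a^{-p})t,\qquad W_a=\Gamma[X_a],
\qquad a\in(0,\infty],
\]
and let $W_0\equiv0$.

\begin{theorem}\label{thm:field}
For any $0\le a_1<\dots<a_k\le\infty$, as $r\to\infty$,
\[
(W^r_{a_1},\dots,W^r_{a_k})\dto(W_{a_1},\dots,W_{a_k})
\quad\text{in }\cld([0,\infty):\RR_+^k).
\]
\end{theorem}

\subsection{Limits for the queue length and the state}

For each $t$, the map $a\mapsto W_a(t)$ is continuous and nondecreasing on $(0,\infty]$;
see Section \ref{ss:skor}. We may therefore define an atomless Borel measure $\tZ(t)$ on
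$\RR_+$ by
\begin{equation}\label{eq:defZ}
\tZ(t)(\{0\})=0,\qquad \int_{(a,b]}x\,\tZ(t)(dx)=W_b(t)-W_a(t),\quad 0<a<b\le\infty .
\end{equation}
That this measure is finite is part of what we prove.

\begin{theorem}\label{thm:f}
Let $f:\RR_+\to\RR$ be continuous, and suppose that $\ell_f=\lim_{x\to\infty}f(x)/x$
exists in $\RR$. Then $\langle f,\tZ(\cdot)\rangle$ is a real process with continuous
paths and, as $r\to\infty$,
\[
\langle f,\tZ^r(\cdot)\rangle\dto\langle f,\tZ(\cdot)\rangle
\quad\text{in }\cld([0,\infty):\RR).
\]
If $f$ is also $C^1$, then
\begin{equation}\label{eq:formula}
\langle f,\tZ(t)\rangle=\int_0^\infty\Big(\frac{f(x)}{x^2}-\frac{f'(x)}{x}\Big)W_x(t)\,dx
+\ell_fW_\infty(t),
\end{equation}
where, as in \cite{BBP}, the integral is understood as $\lim_{b\to\infty}\int_0^b$. In
particular, $Q^r\dto Q$, where $Q(t)=\int_0^\infty x^{-2}W_x(t)\,dx$.
\end{theorem}

\begin{theorem}\label{thm:measure}
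The process $\tZ$ has continuous paths in $\clm$ and, as $r\to\infty$,
\[
\tZ^r\dto\tZ\quad\text{in }\cld([0,\infty):\clm).
\]
For each $t\ge0$ we have $\tZ(t)(\{0\})=0$, $\tZ(t)(\RR_+)=Q(t)$ and
\begin{equation}\label{eq:interval}
\tZ(t)[a,b]=\int_a^b\frac{W_x(t)}{x^2}\,dx+\frac{W_b(t)}{b}-\frac{W_a(t)}{a},
\qquad 0<a<b<\infty .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
These statements contain Theorems 1--3 of \cite{BBP}. The conditions of Section
\ref{sec:frame} are all assumed there, except for \eqref{eq:I2}, which is derived from
their assumptions in Appendix \ref{app}. We do not need their conditions on the first
arrival time, on the integrability of the initial workload, or on the decay of
$\xi(\infty)-\xi(a)$. We also drop the integrability condition on $f'$ in their Theorem 2.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Skorohod map}\label{ss:skor}

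The second expression in \eqref{eq:Gamma} shows that $\Gamma[f]\le\Gamma[g]$ when $g-f$ is
nonnegative and nondecreasing, and that
\begin{equation}\label{eq:lip}
\sup_{t\le T}|\Gamma[f](t)-\Gamma[g](t)|\le2\sup_{t\le T}|f(t)-g(t)| .
\end{equation}
These two facts give the monotonicity and continuity of $a\mapsto W_a(t)$ on $(0,\infty]$.

\subsection{Regular variation}

By \eqref{eq:rv} and Karamata's theorem \cite[Theorem 1.5.11]{BGT},
$m(x)=x\overline F(x)+\int_x^\infty\overline F(y)\,dy\sim(1+1/p)\,x\overline F(x)$. So $m$
is regularly varying with index $-p$. Since $m(c^r)=1/r$,
\begin{equation}\label{eq:karamata}
r\,m(ac^r)\to a^{-p},\qquad a>0 .
\end{equation}
Potter's bound \cite[Theorem 1.5.6]{BGT} gives, for each $p'\in(0,p)$, an $x_0>0$ such
that $m(y)/m(x)\le2(x/y)^{p'}$ whenever $x_0\le x\le y$. Taking $y=c^r$,
\begin{equation}\label{eq:potter}
r\,m(x)\ge\tfrac12\,(x/c^r)^{-p'},\qquad x_0\le x\le c^r .
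\end{equation}

\subsection{Integration by parts}

Let $\mu$ be a measure and $w$ a real function on $(0,\infty)$ such that
$w(b)-w(a)=\int_{(a,b]}x\,\mu(dx)$ for $0<a<b<\infty$. If $f$ is $C^1$, then integrating
$f(x)/x$ against $dw$ by parts gives
\begin{equation}\label{eq:parts}
\int_{(a,b]}f\,d\mu=\int_a^b\Big(\frac{f(x)}{x^2}-\frac{f'(x)}{x}\Big)w(x)\,dx
+\frac{f(b)w(b)}{b}-\frac{f(a)w(a)}{a}.
\end{equation}
For $f\equiv1$ this reads
\begin{equation}\label{eq:count}
\mu(a,b]=\int_a^b\frac{w(x)}{x^2}\,dx+\frac{w(b)}{b}-\frac{w(a)}{a}.
\end{equation}

\subsection{A functional central limit theorem and a coupling}\label{ss:couple}

Define
\[
\widehat X^r(t)=\frac1r\sum_{i\le E^r(r^2t)}v_i-rt
=\frac1r\sum_{i\le r^2\overline E^r(t)}(v_i-\EE v)+(\EE v)\widehat E^r(t)+r(\rho^r-1)t .
\]
By Donsker's theorem, a random change of time \cite[Section 14]{Bil} and \eqref{eq:ht},
$\widehat X^r$ converges in distribution to $t\mapsto\sigma B(t)+\kappa t$. By
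independence, this holds jointly with \eqref{eq:I1}. Apply the Skorohod representation
theorem \cite[Theorem 6.7]{Bil} to the triples
$(W^r_\cdot(0),W^r_\infty(0),\widehat X^r)$. Then, for each $r$, sample the initial jobs,
arrival times and processing times from their conditional law given the triple. This puts
all the systems on one probability space without changing the law of any one of them. The
limits are continuous, so almost surely
\begin{equation}\label{eq:couple}
W_a^r(0)\to\xi(a)\ \text{ for all }a\in(0,\infty],\qquad
\widehat X^r(t)\to\sigma B(t)+\kappa t\ \text{ locally uniformly in }t .
\end{equation}
We work on this space throughout Section \ref{sec:proofs}.

\section{Proofs}\label{sec:proofs}

We omit the superscript $r$ from the unscaled quantities $t_i$, $u_i$, $n_x$ and $w_x$.

\subsection{Busy periods below a level}

For a set of times $I$, let $E(I)$ be the number of arrivals in $I$, and put
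\[
A_x(I)=\sum_{i:\,t_i\in I}v_i\one_{[v_i\le x]},\qquad U_x(t)=w_x(0)+A_x[0,t]-t .
\]
Since the server does not idle when work is present, $w_\infty=\Gamma[U_\infty]$. The next
lemma is deterministic, and is the only place where the SRPT rule is used.

\begin{lemma}\label{lem:busy}
Let $x\in(0,\infty)$ and $t\ge0$. There is an $s\in[0,t]$ such that
\begin{align}
w_x(t)&\le w_x(0)\one_{[s=0]}+x+A_x[s,t]-(t-s),\label{eq:busyw}\\
n_x(t)&\le n_x(0)+1+E[s,t].\label{eq:busyn}
\end{align}
Moreover,
\begin{equation}\label{eq:sandwich}
\Gamma[U_x](t)\le w_x(t)\le\Gamma[U_x](t)+x .
\end{equation}
\end{lemma}

\begin{proof}
Call a job small if its size is at most $x$. If no small job is present at time $t$, take
$s=t$. Otherwise let $s=\inf\{s'\in[0,t]: w_x>0\text{ on }[s',t]\}$. During $(s,t]$ the
server works on small jobs only, so no waiting job becomes small. Hence
\[
w_x(t)=w_x(s)+A_x(s,t]-(t-s),\qquad n_x(t)\le n_x(s)+E(s,t].
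\]
This proves \eqref{eq:busyw} and \eqref{eq:busyn} if $s=0$.

If $s>0$, choose $\eps\in(0,s)$ so that no job arrives or leaves during $(s-\eps,s)$. At
most one job is served in this interval. Any other job that is small at time $s$ must have
arrived at time $s$, since otherwise it would be small throughout $(s-\eps,s]$, contrary
to the definition of $s$. Thus $w_x(s)\le x+A_x(\{s\})$ and $n_x(s)\le1+E(\{s\})$, and
again \eqref{eq:busyw} and \eqref{eq:busyn} follow.

The right side of \eqref{eq:busyw} equals $x+U_x(t)$ if $s=0$, and $x+U_x(t)-U_x(s-)$ if
$s>0$. By \eqref{eq:Gamma}, this gives the upper bound in \eqref{eq:sandwich}. Finally,
small jobs stay small until they leave and are served at total rate at most one. So
$w_x(t)\ge w_x(s')+U_x(t)-U_x(s')$ for every $s'\le t$. As $w_x\ge0$ and $w_x(0)=U_x(0)$,
the lower bound also follows from \eqref{eq:Gamma}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

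We show that
\begin{equation}\label{eq:Wucp}
W_a^r\ucp W_a\qquad\text{for each }a\in[0,\infty].
\end{equation}
The case $a=0$ is trivial. For $a\in(0,\infty]$ write
\[
X_a^r(t):=\frac1rU_{ac^r}(r^2t)=W_a^r(0)+\widehat X^r(t)-J_a^r\big(\overline E^r(t)\big),
\qquad J_a^r(t):=\frac1r\sum_{i\le r^2t}v_i\one_{[v_i>ac^r]} .
\]
We have $J^r_\infty\equiv0$. For $a<\infty$, \eqref{eq:karamata} shows that
$\EE J_a^r(t)\to a^{-p}t$ locally uniformly, while
$\Var J_a^r(t)\le t\,\EE[v^2\one_{[v>ac^r]}]\to0$. By Kolmogorov's inequality,
$J^r_a(t)\to a^{-p}t$ in probability, locally uniformly. Composing with $\overline E^r$
and using \eqref{eq:couple}, we get $X_a^r\ucp X_a$. Then $\Gamma[X^r_a]\ucp W_a$ by
\eqref{eq:lip}. Now $W^r_\infty=\Gamma[X^r_\infty]$, and for $a<\infty$,
\eqref{eq:sandwich} and \eqref{eq:cr} give
$0\le W_a^r-\Gamma[X_a^r]\le ac^r/r\to0$. This proves \eqref{eq:Wucp} and the theorem.
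\qed

\subsection{Proof of Theorem \ref{thm:f}}

We first show that \eqref{eq:I2} propagates in time, and then pass to the limit.

\subsubsection{The small jobs}

\begin{lemma}\label{lem:max}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with finite mean $-\beta<0$, and suppose that
$\EE e^{\theta\zeta_1}\le1$ for some $\theta>0$. Let
$Y_n=\max_{0\le k\le n}\sum_{i=k+1}^n\zeta_i$. Then, for every integer $N\ge1$,
\[
\EE\max_{n\le N}Y_n\le\frac{1+\log(2+2N\theta\beta)}{\theta}.
\]
\end{lemma}

\begin{proof}
We have $Y_0=0$ and $Y_{n+1}=(Y_n+\zeta_{n+1})^+$. The function
$\phi(y)=e^{\theta y}-\theta y$ attains its minimum over $\RR$ at zero. Therefore
\[
\EE\,\phi\big((y+\zeta_1)^+\big)\le\EE\,\phi(y+\zeta_1)\le\phi(y)+\theta\beta .
\]
So $\phi(Y_n)+(N-n)\theta\beta$, $0\le n\le N$, is a nonnegative supermartingale with
initial value $1+N\theta\beta$. Since $\phi(y)\ge e^{\theta y}/2$, the maximal inequality
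for such supermartingales gives
\[
\PP\Big(\max_{n\le N}Y_n\ge y\Big)\le1\wedge\big((2+2N\theta\beta)e^{-\theta y}\big).
\]
Integrate over $y\ge0$.
\end{proof}

\begin{proposition}\label{prop:small}
For all $T,\eps>0$,
\[
\lim_{\delta\downarrow0}\limsup_{r\to\infty}
\PP\Big(\sup_{t\le T}Z_\delta^r(t)>\eps\Big)=0 .
\]
\end{proposition}

\begin{proof}
Let $N=\lceil2\lambda Tr^2\rceil$. The event $\Omega^r=\{E^r(r^2T)\le N\}$ has probability
tending to one. For $x>0$ put
\[
\zeta_i(x)=v_i\one_{[v_i\le x]}+\tfrac12m(x)-u_i,\qquad
M_x=2x+\tfrac12m(x)+\max_{0\le k\le n\le N}\sum_{i=k+1}^n\zeta_i(x).
\]
The term $m(x)/2$ in $\zeta_i(x)$ is the fictitious work added to each arrival. Fix
$1<q<p'<p$, and let $x_0$ be as in \eqref{eq:potter}. Below, $C$ denotes a constant that
may change from line to line but does not depend on $r$, $x$ or $\delta$.

\smallskip
\emph{Step 1: $M_x$ bounds both the work and the number of jobs.} We claim that on
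$\Omega^r$, for all $x>0$ and $t\le r^2T$,
\begin{equation}\label{eq:path}
w_x(t)\le w_x(0)+M_x,\qquad n_x(t)\le n_x(0)+1+\frac{2(w_x(0)+M_x)}{m(x)} .
\end{equation}
Take $s$ from Lemma \ref{lem:busy} and let $j=E[s,t]$. If $j\ge1$, the arrivals in $[s,t]$
have indices $k+1,\dots,k+j\le N$ for some $k$, and $t-s\ge u_{k+1}+\dots+u_{k+j-1}$.
Separating the last arrival from the others,
\[
A_x[s,t]+\tfrac12m(x)j-(t-s)\le x+\tfrac12m(x)+\sum_{i=k+1}^{k+j-1}\zeta_i(x)\le M_x-x .
\]
The left side is also at most $M_x-x$ when $j=0$. So \eqref{eq:busyw} gives
\[
w_x(t)+\tfrac12m(x)j\le w_x(0)+M_x .
\]
Both terms on the left are nonnegative. Dropping the second gives the first bound in
\eqref{eq:path}. Dropping the first and using \eqref{eq:busyn} gives the other.

\smallskip
\emph{Step 2: the mean of $M_x$.} We claim that there is a $\delta_0\in(0,1)$ such that,
for large $r$,
\begin{equation}\label{eq:moment}
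\EE M_x\le Cr\,(x/c^r)^q,\qquad x_0\le x\le\delta_0c^r .
\end{equation}
Write $m=m(x)$, $\zeta=\zeta_1(x)$ and $h=rm$. We have $xm\le\EE v^2$ and $m\le\EE v$.
Together with \eqref{eq:ht}, this gives a constant $K\ge1$ such that, for all $x>0$ and
all large $r$,
\[
|1-\rho^r|/\lambda^r\le K/r,\qquad \EE\zeta^2\le K,\qquad m\,(2x+m/2)\le K .
\]
By \eqref{eq:potter}, we can choose $\delta_0$ so that $h\ge4K$ whenever
$x_0\le x\le\delta_0c^r$. For such $x$ we have $K/r\le m/4$, and so
\[
\beta:=-\EE\zeta=\frac m2+\frac{1-\rho^r}{\lambda^r}\in\Big[\frac m4,\,m\Big].
\]
Let $\theta=m/(4K)$. Since $\zeta\le x+m/2$, we have $\theta\zeta\le1$. The inequality
$e^z\le1+z+z^2$ holds for all $z\le1$, and it yields
\[
\EE e^{\theta\zeta}\le1-\theta m/4+\theta^2K=1 .
\]
So Lemma \ref{lem:max} applies, and $N\theta\beta\le Ch^2$. Using $2x+m/2\le K/m$, then
$h\ge1$ and $q/p'<1$, and finally \eqref{eq:potter}, we obtain
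\[
\EE M_x\le\frac Cm\big(1+\log(2+Ch^2)\big)=Cr\,\frac{1+\log(2+Ch^2)}{h}
\le Cr\,h^{-q/p'}\le Cr\,(x/c^r)^q .
\]

\smallskip
\emph{Step 3: integration over the levels.} Let $\delta\le\delta_0$ and $y=\delta c^r$,
with $r$ so large that $y>x_0$. By \eqref{eq:count}, for every $t$,
\[
n_y(t)=\Big[n_{x_0}(t)-\frac{w_{x_0}(t)}{x_0}\Big]
+\Big[\int_{x_0}^y\frac{w_x(t)}{x^2}\,dx+\frac{w_y(t)}{y}\Big].
\]
The first bracket is nonnegative, so at $t=0$ the second is at most $n_y(0)$. Now work on
$\Omega^r$ and let $t\le r^2T$. By the first bound in \eqref{eq:path}, the second bracket
is at most $n_y(0)+\int_{x_0}^yx^{-2}M_x\,dx+M_y/y$. By the second bound in
\eqref{eq:path} and $w_{x_0}(0)\le x_0n_y(0)$, the first bracket is at most
$C(n_y(0)+1+M_{x_0})$. Multiplying by $c^r/r$, we find that on $\Omega^r$
\[
\sup_{t\le T}Z^r_\delta(t)\le CZ^r_\delta(0)+C\Delta^r_\delta,\qquad
\Delta^r_\delta=\frac{c^r}{r}\Big(1+M_{x_0}+\int_{x_0}^y\frac{M_x}{x^2}\,dx
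+\frac{M_y}{y}\Big).
\]
By \eqref{eq:moment} and $q>1$,
\[
\EE\Delta^r_\delta\le c^r/r+C(c^r)^{1-q}+C\delta^{q-1}.
\]
The first two terms tend to zero by \eqref{eq:cr}. The proposition now follows from
Markov's inequality and \eqref{eq:I2}.
\end{proof}

\subsubsection{Passing to the limit}

Let $f$ be as in Theorem \ref{thm:f}. We prove that
\begin{equation}\label{eq:fucp}
\langle f,\tZ^r(\cdot)\rangle\ucp\langle f,\tZ(\cdot)\rangle,
\quad\text{and the limit has continuous paths.}
\end{equation}

Fix $\delta>0$. The function $g(x)=f(x)/x$ extends continuously to $[\delta,\infty]$.
Given $\eps>0$, choose $\delta=a_0<\dots<a_k=\infty$ so that $g$ oscillates by at most
$\eps$ on each $[a_{j-1},a_j]$. By \eqref{eq:defZ},
\[
\Big|\int_{(\delta,\infty)}f\,d\tZ(t)
-\sum_{j=1}^kg(a_j)\big(W_{a_j}(t)-W_{a_{j-1}}(t)\big)\Big|\le\eps W_\infty(t),
\]
and the same bound holds with $\tZ^r$ and $W^r$ in place of $\tZ$ and $W$. Letting
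$r\to\infty$ with the help of \eqref{eq:Wucp}, and then $\eps\to0$, we get
\begin{equation}\label{eq:away}
\int_{(\delta,\infty)}f\,d\tZ^r(\cdot)\ucp\int_{(\delta,\infty)}f\,d\tZ(\cdot).
\end{equation}
The right side is continuous, being a locally uniform limit of continuous processes.

Next we transfer Proposition \ref{prop:small} to the limit. Fix $T>0$ and, for
$\delta\le1$, put
\[
H_\delta=\sup_{t\le T}\big(\tZ(t)[0,\delta]\vee W_\delta(t)\big).
\]
For $0<\delta'<\delta$, both $\tZ^r(t)(\delta',\delta]$ and $W^r_\delta(t)$ are at most
$Z^r_\delta(t)$. They converge ucp to $\tZ(t)(\delta',\delta]$ and $W_\delta(t)$, by
\eqref{eq:away} with $f\equiv1$ and by \eqref{eq:Wucp}. Letting $r\to\infty$ and then
$\delta'\downarrow0$, we obtain
\[
\PP(H_\delta>\eps)\le\limsup_{r\to\infty}\PP\Big(\sup_{t\le T}Z^r_\delta(t)>\eps\Big).
\]
Since $H_\delta$ is monotone in $\delta$, Proposition \ref{prop:small} shows that
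\begin{equation}\label{eq:H}
H_\delta\to0\quad\text{almost surely as }\delta\downarrow0 .
\end{equation}
In particular, almost surely $\tZ(t)$ is finite for all $t$. The contribution of
$[0,\delta]$ to $\langle f,\tZ^r(t)\rangle$ is at most $Z^r_\delta(t)\max_{[0,1]}|f|$ in
absolute value, and its contribution to $\langle f,\tZ(t)\rangle$ is at most
$H_\delta\max_{[0,1]}|f|$ for $t\le T$. So \eqref{eq:fucp} follows from \eqref{eq:away},
Proposition \ref{prop:small} and \eqref{eq:H} on sending $\delta$ to zero.

It remains to verify \eqref{eq:formula}. By \eqref{eq:H}, $W_a(t)\to0$ as $a\downarrow0$.
Then \eqref{eq:defZ} gives $W_a(t)\le a\,\tZ(t)[0,a]$, so in fact $W_a(t)/a\to0$. Letting
$a\downarrow0$ and $b\uparrow\infty$ in \eqref{eq:count} yields
\begin{equation}\label{eq:mass}
Q(t)=\int_0^\infty x^{-2}W_x(t)\,dx=\tZ(t)(\RR_+)<\infty .
\end{equation}
Now let $f$ be $C^1$ and apply \eqref{eq:parts} with $\mu=\tZ(t)$ and $w(x)=W_x(t)$. As
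$a\downarrow0$, the term $f(a)W_a(t)/a$ vanishes. The integral converges at zero by
\eqref{eq:mass}, because $f$ and $f'$ are bounded there. As $b\uparrow\infty$, the left
side tends to $\langle f,\tZ(t)\rangle$ and $f(b)W_b(t)/b$ tends to $\ell_fW_\infty(t)$.
Hence the integral converges as well, and \eqref{eq:formula} holds. \qed

\subsection{Proof of Theorem \ref{thm:measure}}

Let $f_0\equiv1$, and let $f_1,f_2,\dots$ be uniformly dense in the compactly supported
continuous functions on $\RR_+$. Weak convergence in $\clm$ is equivalent to vague
convergence together with convergence of the total mass. It is therefore metrized by
\[
d(\mu,\nu)=\sum_{k\ge0}2^{-k}
\big(1\wedge|\langle f_k,\mu\rangle-\langle f_k,\nu\rangle|\big).
\]
Applying \eqref{eq:fucp} to each $f_k$ shows that $\tZ$ has continuous paths and that
$d(\tZ^r(\cdot),\tZ(\cdot))\ucp0$. Locally uniform convergence to a continuous path does
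not depend on the choice of compatible metric, and it implies convergence in the Skorohod
topology. Hence $\tZ^r\to\tZ$ in probability in $\cld([0,\infty):\clm)$. The total mass is
given by \eqref{eq:mass}, and \eqref{eq:interval} is \eqref{eq:count} for the atomless
measure $\tZ(t)$. \qed

\appendix

\section{Comparison of the initial conditions}\label{app}

Section 2.4 of \cite{BBP} assumes \eqref{eq:I1}. Among its further assumptions are that,
for some $a^*>0$ and $\eta^*\in(0,p-1)$,
\[
\limsup_{r\to\infty}\ \sup_{a^*/c^r\le a\le1}a^{-(p-\eta^*)}\,\EE W_a^r(0)<\infty,
\qquad Z^r_{a^*/c^r}(0)\to0\ \text{ in probability}.
\]
These two imply \eqref{eq:I2}. Indeed, for $a^*/c^r<\delta\le1$, \eqref{eq:count} gives
\[
Z^r_\delta(0)\le Z^r_{a^*/c^r}(0)+\int_{a^*/c^r}^\delta\frac{W^r_x(0)}{x^2}\,dx
+\frac{W^r_\delta(0)}{\delta}.
\]
For large $r$ the last two terms have total mean at most $C\delta^{p-1-\eta^*}$, and
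Markov's inequality gives \eqref{eq:I2}.

Condition \eqref{eq:I2} is also necessary for the conclusion of Theorem
\ref{thm:measure}. That conclusion implies $\tZ^r(0)\dto\tZ(0)$, where $\tZ(0)$ is finite
and has no mass at zero. The set $\{\mu:\mu[0,\delta]\ge\eps\}$ is closed in $\clm$, so
\[
\limsup_{r\to\infty}\PP\big(Z^r_\delta(0)\ge\eps\big)
\le\PP\big(\tZ(0)[0,\delta]\ge\eps\big),
\]
and the right side tends to zero as $\delta\downarrow0$.

\end{document}
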